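\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\d{\mathrm{d}}
\def\SIR{\mathrm{SIR}}
\def\opt{\mathrm{opt}}
\def\one{\mathbf{1}}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{A Counting Proof of the Spatial Contention Bounds\\
for Random Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The spatial contention $\gamma$ of an ALOHA network is the rate at which the
outage probability grows as the transmit probability $p$ leaves zero. Haenggi
showed that it governs the success probability in several classes of networks,
through the bounds $1-p\gamma\leqslant p_s\leqslant e^{-p\gamma}$. The
derivation proceeds class by class and relies on transforms of the
interference, a stable distribution, and series expansions.

We give an elementary proof that never determines the distribution of the
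interference. It identifies $p\gamma$ as the mean number of nodes that would
break the link on their own. The upper bound is then a void probability, the
lower bound is a union bound, and the values of $\gamma$ are mean volumes or
node counts of a random ball. The proof also covers more Poisson networks than
the original one: the upper bound holds for Nakagami-$m$ fading with any
$m\geqslant1$, and the lower bound holds for arbitrary fading when the path loss
exponent is at least twice the dimension.
\end{abstract}

\section{Introduction}

\subsection{Background}
An outage is caused by a sum of many interference powers, and the distribution
of this sum is rarely available in closed form. The main result of
\cite{Haenggi08} is that a single number, the {\em spatial contention}
$\gamma$, nevertheless controls the success probability $p_s$ under ALOHA:
\begin{equation}
 1-p\gamma\;\leqslant\; p_s\;\leqslant\; e^{-p\gamma}.
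 \label{sandwich}
\end{equation}
The result is announced in the abstract of \cite{Haenggi08}, derived in its
Sections III--V, and summarized in its Section VII. It has the following parts.
\begin{itemize}
\item The bounds \eqref{sandwich} hold for a single interferer, and for fixed
or Poisson nodes if the desired link is Rayleigh fading. In the Poisson case
the upper bound is attained.
\item They hold strictly for planar Poisson networks without fading and with
path loss exponent $\alpha=4$.
\item In $d$-dimensional Poisson networks, $\gamma$ is proportional to
$\theta^{d/\alpha}$, where $\theta$ is the SIR threshold, and the upper bound
persists for fading milder than Rayleigh. This is stated in general in
\cite{Haenggi08} and verified there in special cases.
\end{itemize}

\subsection{The counting argument}
We prove all of these statements in Section \ref{sec:many}. The idea is to
test each interferer separately against the desired signal and to count those
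that would cause an outage. The sum of the powers is related to this count by
an inequality for {\em two} summands, applied repeatedly. There is one such
inequality for the fading distribution and one for power-law tails; the latter
takes a single elementary integral. Sections \ref{sec:random}--\ref{sec:cap}
are not part of the proof. They recover the explicit formulas of
\cite{Haenggi08} from it.

\subsection{Models, notation, and definitions}
{\em Network model.} The receiver is at the origin. The interferers are at
distances $r_i$ and are either fixed (finite or countable in number) or form a
Poisson point process (PPP) of intensity 1 in $\R^d$. The volume of the unit
ball is $c_d$. As in \cite{Haenggi08}, a triple $(u_l,u_f,u_a)$ names a network
class. Its entries equal 1 for Poisson nodes, Rayleigh fading, and ALOHA, and 0
for fixed nodes, no fading, and TDMA, respectively. Nakagami-$m$ fading has
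$u_f=1/m$.

{\em Channel model.} The desired signal has power $S>0$, with
$\bar F(x)\triangleq\P[S>x]$. The interferers have iid gains $G_i>0$,
distributed as $G$, and path loss $\ell(r)>0$. Unless stated otherwise,
$\ell(r)=r^{-\alpha}$; for a PPP we then assume $\delta\triangleq d/\alpha<1$.
A gain is exponential with mean 1 under Rayleigh fading and equal to 1 without
fading.

{\em Success probability and spatial contention.} Node $i$ transmits if
$B_i=1$, where the $B_i$ are iid Bernoulli with mean $p\in(0,1]$. Locations,
gains, and the $B_i$ are independent, and there is no noise. With
$X_i\triangleq\theta B_iG_i\ell(r_i)$,
\begin{equation}
 p_s\triangleq\P[\SIR>\theta]=\E\,\bar F\Big(\sum_i X_i\Big),\qquad
 \gamma\triangleq\lim_{p\downarrow0}\frac{1-p_s}{p}.
 \label{defs}
\end{equation}

{\em NBU fading.} In the language of reliability theory \cite{Barlow75}, $S$ is
{\em new better than used} (NBU) if
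\begin{equation}
 \bar F(x+y)\leqslant\bar F(x)\bar F(y),\qquad x,y\geqslant0.
 \label{nbu}
\end{equation}
This is an equality for Rayleigh fading and is evident for $S=1$. It also holds
for Nakagami-$m$ fading with $m\geqslant1$. Indeed, given $S>x$, the density of
$S-x$ at $y$ is that of $S$ times a multiple of $(1+x/y)^{m-1}$. This factor is
non-increasing in $y$, so the excess $S-x$ is stochastically smaller than $S$.

{\em Poisson processes.} We use only the following basic facts
\cite{Kingman93}. Independent thinning, marking, mapping, and superposition
preserve the Poisson property. Given their number, the points in a set of
finite mean measure are iid. The mean of a sum over the points is the
corresponding integral against the mean measure.

\section{Related Work}

\subsection{$(0,1,1)$ and $(1,1,1)$: Rayleigh fading}
For exponential $S$, the success probability is a Laplace transform of the
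interference and factors over the nodes
\cite{Linnartz92,Zorzi95,Mathar95,Baccelli06}; see also
\cite[Thm.~2]{Giacomelli10}. This is the route taken in \cite{Haenggi08}. For
Rayleigh fading our argument is a probabilistic reading of that factorization,
and it is about equally short. Its advantage is that it carries over to the
cases in which $p_s$ does not factor.

\subsection{$(1,0,1)$: Poisson networks without fading}
Here the interference has a stable law. For $d=2$ and $\alpha=4$, inverting its
characteristic function gives an error function \cite{Sousa90}, from which
\cite{Haenggi08} obtains \eqref{sandwich} by comparing Taylor series. The upper
bound also follows by retaining only the {\em dominant} interferers
\cite[Sec.~III]{Weber08}, an idea we build on. The elementary lower bounds in
\cite{Weber08} do not give \eqref{sandwich}. Markov's inequality, for example,
yields $1-p\gamma\alpha/(\alpha-2)$, which loses a factor of 2 at $\alpha=4$.
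Proposition \ref{prop:tail} removes this loss and thus makes the stable law
unnecessary. Closely related two-variable calculations for Pareto laws of index
$1/2$, and the role of $1/2$ as a threshold, appear in recent work on risk
sharing \cite[Sec.~4.1]{Risk26}. We claim no priority for the inequality
itself.

\subsection{$(1,u_f,1)$: General fading}
Dominant interferers under fading are studied in \cite{Weber07}, where the
product $\E G^{\delta}\,\E S^{-\delta}$ appears. In that approach all
interferers face the same $S$, which leads to an average of exponentials. We
give each interferer its own copy of $S$, which leads to $e^{-p\gamma}$ itself.
The identification of $\gamma$ as a sum of single-interferer outage
probabilities is due to \cite[Thm.~3]{Ganti10}. It is shown there for
stationary node processes, under smoothness conditions on $\bar F$ that exclude
$S=1$. We also use the merging of distances and gains into one point process
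\cite{Haenggi08geo} and the standard ``single large term'' truncation for heavy
tails.

\section{The Case of a Single Interferer}
A lone transmitter at distance $r$ breaks the link with probability
\[
 g(r)\triangleq\P[\theta G\ell(r)\geqslant S].
\]
So $p_s=1-pg(r)$ and $\gamma=g(r)$, and \eqref{sandwich} holds for any fading.
Put $\xi\triangleq r^\alpha/\theta$. Then $g=1-\E e^{-G/\xi}$ if $S$ is
exponential, and $g=\E e^{-\xi S}$ if $G$ is exponential. For Rayleigh fading on
the desired link only, on both links, and on the interfering link only, the
values are ordered as
\begin{equation}
 1-e^{-1/\xi}\;\geqslant\;\frac1{1+\xi}\;\geqslant\;e^{-\xi},
 \label{single}
\end{equation}
since $e^x\geqslant1+x$. This is \cite[Prop.~1]{Haenggi08}.

For a whole network we add up these probabilities:
\[
 \mu\triangleq\sum_i g(r_i)\quad\text{(fixed nodes)},\qquad
 \mu\triangleq\int_{\R^d}g(\|x\|)\,\d x\quad\text{(PPP)}.
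\]
We assume $0<\mu<\infty$ throughout. Under the power law,
$g(r)=\P[R\geqslant r]$ with $R\triangleq(\theta G/S)^{1/\alpha}$. Hence $\mu$
is the mean number of nodes in a ball of random radius $R$. For the PPP,
\begin{equation}
 \mu=c_d\,\E R^d=c_d\,\theta^\delta\,\E G^\delta\,\E S^{-\delta}.
 \label{volume}
\end{equation}

\section{The Case of Many Interferers}
\label{sec:many}
Say that a random variable $V\geqslant0$ has {\em weight} $a>0$ if
$\P[V\geqslant x]\leqslant ax^{-\delta}$ for all $x>0$.

\begin{proposition}[Weights add]
\label{prop:tail}
Let $0<\delta\leqslant1/2$. If $V$ and $W$ are independent and have weights $a$
and $b$, then $\P[V+W\geqslant x]<(a+b)x^{-\delta}$ for all $x>0$.
\end{proposition}
\begin{IEEEproof}
By scaling we may take $x=1$. We may assume $b<1$, since otherwise $a+b>1$. The
variable $W$ is stochastically smaller than $(b/U)^{1/\delta}$ with $U$ uniform
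on $(0,1)$. Condition on $U=u$ and use the trivial bound 1 for $u\leqslant b$.
Since $(1-v^{1/\delta})^\delta\geqslant(1-v^2)^{1/2}$ for $0\leqslant
v\leqslant1$,
\[
 \P[V+W\geqslant1]\leqslant b+\int_b^1\frac{a\,\d u}{\sqrt{1-b^2/u^2}}
 =b+a\sqrt{1-b^2}<a+b.
\]
\end{IEEEproof}

\begin{proposition}[Main result]
\label{prop:main}
\mbox{}
\begin{enumerate}
\item[(a)] Let $S$ be exponential, with $G$ and $\ell$ arbitrary. Then
$\gamma=\mu$ and \eqref{sandwich} holds. For the PPP, $p_s=e^{-p\gamma}$. For
fixed nodes, $p_s=\prod_i(1-pg(r_i))$, and both bounds are strict if there are
at least two nodes.
\item[(b)] For the PPP with $\ell(r)=r^{-\alpha}$, $\alpha>d$, and arbitrary
fading, $\gamma=\mu$, as given in \eqref{volume}. If $S$ is NBU, then
$p_s\leqslant e^{-p\gamma}$, strictly so if $S=1$. If $\alpha\geqslant2d$, then
$p_s>1-p\gamma$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
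{\em Counting.} Give each node an independent copy $S_i$ of $S$, and let $N$ be
the number of nodes with $X_i\geqslant S_i$. Given the locations, the nodes are
counted independently with probabilities $pg(r_i)$, so $\E N=p\mu$. For fixed
nodes, $\P[N=0]=\prod_i(1-pg(r_i))$. For the PPP, $N$ is Poisson. If $S$ is
NBU, repeated use of \eqref{nbu} gives
\begin{equation}
 p_s=\E\,\bar F\Big(\sum_iX_i\Big)\;\leqslant\;\E\prod_i\bar F(X_i)
 =\P[N=0]\;\leqslant\;e^{-p\mu}.
 \label{chain}
\end{equation}
For infinitely many nodes, apply \eqref{nbu} to the partial sums and use that
$\bar F$ is non-increasing.

{\em (a)} The first inequality in \eqref{chain} is now an equality, so
$1-p_s=\P[N\geqslant1]\leqslant\E N=p\mu$. Thus $p_s$ lies between $1-p\mu$ and
$e^{-p\mu}$, which forces $\gamma=\mu$. Strictness for fixed nodes follows from
$\P[N\geqslant2]>0$ and from $1-x<e^{-x}$ for $x>0$.

{\em (b)} Condition on $S$. The nonzero numbers $Y_i\triangleq X_i/S$ form a
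Poisson process on $(0,\infty)$. By the volume calculation \eqref{volume}, the
mean number of its points above $y$ is $\lambda y^{-\delta}$, where
\[
 \lambda\triangleq p\,c_d\,\theta^\delta\,\E[G^\delta]\,S^{-\delta},\qquad
 \E\lambda=p\mu.
\]
For such a process put $Z\triangleq\sum_iY_i$ and
$\phi(\lambda)\triangleq\P[Z\geqslant1]$. Then $1-p_s=\E\phi(\lambda)$.

{\em Lower bound.} Let $\delta\leqslant1/2$ and $\eta>0$. Given their number
$n$, the points above $\eta$ are iid with weight $\eta^\delta$. By Proposition
\ref{prop:tail}, their sum has weight $n\eta^\delta$. Averaging over $n$, whose
mean is $\lambda\eta^{-\delta}$, shows that the sum has weight $\lambda$. As
$\eta\downarrow0$ the sum increases to $Z$, so
$\P[Z>x]\leqslant\lambda x^{-\delta}$ for all $x>0$. Since the right side is
continuous, $Z$ has weight $\lambda$. Now $Z$ is distributed as the sum of two
independent variables of the same kind with parameter $\lambda/2$, so
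Proposition \ref{prop:tail} gives $\phi(\lambda)<\lambda$. Hence $1-p_s<p\mu$.

{\em Upper bound.} This is \eqref{chain}. For $S=1$ it is strict: with positive
probability no $Y_i$ reaches 1 while two of them exceed $1/2$, and then $N=0$
although the link is in outage.

{\em Slope.} If both bounds apply, $\gamma=\mu$ follows as in (a). This covers,
in particular, the non-fading case with $d=2$ and $\alpha=4$. In general, fix
$\epsilon,\eta\in(0,1)$. If $Z\geqslant1$, then some point reaches $1-\epsilon$,
or two points exceed $\eta$, or the points in $(0,\eta]$ sum to more than
$\epsilon$. Conversely, one point above 1 suffices. Markov's inequality, applied
to the number of points, the number of pairs, and the sum, gives
\[
 1-e^{-\lambda}\leqslant\phi(\lambda)\leqslant
 \frac{\lambda}{(1-\epsilon)^\delta}+\frac{\lambda^2}{2\eta^{2\delta}}
 +\frac{\lambda\delta\,\eta^{1-\delta}}{(1-\delta)\epsilon}.
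\]
Divide by $\lambda$ and let $\lambda$, $\eta$, $\epsilon$ tend to 0 in this
order. It follows that $\phi(\lambda)/\lambda\to1$ as $\lambda\to0$. The ratio
is therefore bounded on $(0,\infty)$, because $\phi\leqslant1$. As $\lambda/p$
does not depend on $p$ and has mean $\mu$, dominated convergence yields
$(1-p_s)/p\to\mu$.
\end{IEEEproof}

\section{Networks with Random Node Distribution}
\label{sec:random}

\subsection{$(1,u_f,1)$: Power path loss}
In \eqref{volume}, a Rayleigh interfering link contributes
$\E G^\delta=\Gamma(1+\delta)$, a Rayleigh desired link contributes
$\E S^{-\delta}=\Gamma(1-\delta)$, and a static link contributes 1. With
$\Gamma(1+\delta)\Gamma(1-\delta)=\pi\delta\csc(\pi\delta)$, this gives the
Poisson entries of Table \ref{tab:gamma}. They include the formula for general
$d$ that was conjectured in \cite[Sec.~IV-A]{Haenggi08}.

\subsection{$(1,1,1)$: Exponential path loss}
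Let $d=2$ and $\ell(r)=e^{-\beta r}$. The radius of the ball is now
$R=(L+\log\theta)_+/\beta$, where $L\triangleq\log(G/S)$ satisfies
$\P[L>v]=1/(1+e^v)$. This is the logistic law, with mean 0 and variance
$\pi^2/3$. By Proposition \ref{prop:main}(a), $p_s=e^{-p\gamma}$ with
\[
 \gamma=\pi\E R^2<\frac{\pi}{\beta^2}\,\E\big[(L+\log(1+\theta))^2\big]
 =\frac{\pi}{\beta^2}\Big(\log^2(1+\theta)+\frac{\pi^2}3\Big).
\]
So the bound of \cite[Sec.~IV-D]{Haenggi08} needs no inequality for the
dilogarithm. The exact value follows from
$\d\gamma/\d\log\theta=2\pi\beta^{-2}\E(L+\log\theta)_+
=2\pi\beta^{-2}\log(1+\theta)$.

\section{Networks with Deterministic Node Placement}

\subsection{$(0,1,1)$: Arbitrary placement}
By Proposition \ref{prop:main}(a) and \eqref{single},
$\gamma=\sum_i1/(1+\xi_i)$ if all links are Rayleigh fading, and
$\gamma=\sum_i(1-e^{-1/\xi_i})$ if only the desired link is. The second formula
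corrects the value $\sum_i1/\xi_i$ in \cite[Sec.~V-C]{Haenggi08}, which is only
an upper bound, as the case of one interferer shows.

\subsection{$(0,1,1)$ and $(0,1,0)$: Regular line networks}
Let $r_i=i$ for $i\in\mathbb N$, let $\alpha>1$, and let all links be Rayleigh
fading. Define $Q(t)\triangleq\prod_{i\geqslant1}(1+t/i^\alpha)$.

\begin{proposition}
\label{prop:line}
With ALOHA, $p_s=Q((1-p)\theta)/Q(\theta)$ and
$\gamma=\theta Q'(\theta)/Q(\theta)$. With TDMA of period $M$,
$p_s=1/Q(\theta/M^\alpha)$. For $t>0$,
\begin{gather}
 1+\zeta(\alpha)t+(\zeta(\alpha)-1)t^2<Q(t)<e^{\zeta(\alpha)t},
 \label{qbounds}\\
 Q(t)=\frac{\sinh(\pi\sqrt t)}{\pi\sqrt t}\quad(\alpha=2),\qquad
 Q(t)=\frac{\cosh^2y-\cos^2y}{2y^2}\quad(\alpha=4),
 \label{qexact}
\end{gather}
where $y\triangleq\pi t^{1/4}/\sqrt2$. Moreover, for every $\alpha>1$,
\begin{equation}
 \Big|\gamma-\theta^{1/\alpha}\frac\pi\alpha\csc\frac\pi\alpha+\frac12\Big|
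 \leqslant\frac\alpha4\,\theta^{-1/\alpha}.
 \label{shift}
\end{equation}
\end{proposition}
\begin{IEEEproof}
The ALOHA formulas restate Proposition \ref{prop:main}(a). In TDMA, $r_i=Mi$
and $p=1$. The left side of \eqref{qbounds} is $(1+t)(1+(\zeta(\alpha)-1)t)$, so
both bounds follow from $1+\sum x_i<\prod(1+x_i)<e^{\sum x_i}$ for two or more
positive $x_i$.

For \eqref{qexact} we use Euler's product
$\sin(\pi z)/(\pi z)=\prod_i(1-z^2/i^2)$, as in \cite{Haenggi08}. For $\alpha=2$
take $z=j\sqrt t$. For $\alpha=4$ take $\pi z=(1+j)y$ and form the squared
modulus.

Finally, $\gamma$ is the mean number of positive integers up to $R$, so
$\gamma=\E R-\E\{R\}$, where $\{\cdot\}$ is the fractional part and
$\E R=\theta^{1/\alpha}(\pi/\alpha)\csc(\pi/\alpha)$. The density $f$ of $R$ is
$\alpha r^{\alpha-1}/(1+r^\alpha)^2$ rescaled by $\theta^{1/\alpha}$. It is
unimodal, vanishes at $0$ and $\infty$, and is at most
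$\alpha\theta^{-1/\alpha}$. Since $\{r\}-1/2$ has the antiderivative
$(\{r\}^2-\{r\})/2$, integration by parts gives
$|\E\{R\}-1/2|\leqslant\frac18\int|f'|\leqslant\alpha\theta^{-1/\alpha}/4$.
\end{IEEEproof}
This contains \cite[Props.~2--4]{Haenggi08}. The shift by $1/2$, observed there
for $\alpha=2$ and $\alpha=4$, is simply a mean rounding error.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|}
\hline
Class & Spatial contention $\gamma$ & Remark\\\hline
$(1,1,1)$ & $c_d\theta^\delta\pi\delta\csc(\pi\delta)$ & All links fading\\
 & $c_d\theta^\delta\Gamma(1-\delta)$ & Static interferers\\
 & $2\pi\beta^{-2}\int_0^\theta t^{-1}\log(1+t)\,\d t$
 & Exponential path loss, $d=2$\\\hline
$(1,0,1)$ & $c_d\theta^\delta$
 & Equals $\pi\sqrt\theta$ for $d=2$, $\alpha=4$\\\hline
$(0,1,1)$ & $\sum_i1/(1+\xi_i)$ & All links fading\\
 & $\sum_i(1-e^{-1/\xi_i})$ & Static interferers\\
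 & $(\pi\sqrt\theta\coth(\pi\sqrt\theta)-1)/2$ & Line, $\alpha=2$\\
 & $\frac{y(\sinh2y+\sin2y)}{4(\cosh^2y-\cos^2y)}-\frac12$
 & Line, $\alpha=4$, $y=\pi\theta^{1/4}/\sqrt2$\\\hline
\end{tabular}
\caption{Values of the spatial contention given by Proposition \ref{prop:main}.}
\label{tab:gamma}
\end{table}

\section{Throughput and Capacity}
\label{sec:cap}
For completeness we indicate how \cite[Props.~5--8]{Haenggi08} follow. These
steps are calculus and are essentially those of \cite{Haenggi08}.

\subsection{$(u_l,u_f,1)$: Throughput with ALOHA}
If \eqref{sandwich} holds and $\gamma\geqslant1/2$, then
$1/(4\gamma)\leqslant\max_p p\,p_s\leqslant1/(e\gamma)$. Now let
$p_s=e^{-p\gamma}$. The full-duplex throughput $p\,p_s$ peaks at
$p=\min\{1,1/\gamma\}$. The half-duplex throughput $p(1-p)p_s$ is log-concave
and peaks where $1/p-1/(1-p)=\gamma$, that is, at
$p=1/\gamma+(1-\sqrt{1+4/\gamma^2})/2$. The choice $p=1/(2+\gamma)$ shows that
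its maximum is at least $(1+\gamma)(2+\gamma)^{-2}e^{-\gamma/(2+\gamma)}$.

If $\gamma\propto\theta^\delta$ and $p=1/\gamma$, then
$p\,p_s\log(1+\theta)\propto\rho/(e^\rho-1)^\delta$ with
$\rho\triangleq\log(1+\theta)$. This vanishes at $0$ and $\infty$ and is
stationary only at the positive root of $\delta\rho=1-e^{-\rho}$. By concavity,
$e^{-\rho}<\delta$ at that root. Hence
$\rho_\opt=1/\delta+\mathcal W(-e^{-1/\delta}/\delta)$, with $\mathcal W$ the
principal branch of the Lambert function, provided that the resulting $p$ is at
most 1.

\subsection{$(1,1,1)$: Ergodic capacity}
Let $C\triangleq\E\log(1+\SIR)$ and $k\triangleq\alpha/d$, and let $E_1$ be the
exponential integral. By Proposition \ref{prop:main}(a),
$T\triangleq\SIR^\delta$ is exponential with rate
$c\triangleq p\gamma\theta^{-\delta}$. So $C=\E\log(1+T^k)$ depends only on $c$
and $k$. For $k=2$, integration by parts gives
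\[
 C=2\Re\int_0^\infty\frac{e^{-ct}}{t+j}\,\d t=2\Re\{e^{jc}E_1(jc)\}.
\]
In general, $\log(1+t^k)$ is at least $t^k\log2$ on $(0,1]$, $\log2$ on
$(1,\sqrt2]$, and $k\log t$ beyond. Therefore
\[
 C>\log2\cdot\Big(c^{-k}\int_0^cu^ke^{-u}\d u+e^{-c}
 +\Big(\frac k2-1\Big)e^{-\sqrt2c}\Big)+kE_1(\sqrt2c).
\]

\subsection{$(0,1,0)$: Ergodic capacity of TDMA line networks}
By \eqref{qbounds}, $p_s>e^{-z\theta}$ with $z\triangleq\zeta(\alpha)/M^\alpha$.
Hence $\E\,\SIR>1/z$ and $C>e^zE_1(z)$. For $\alpha=2$, the variable
$H\triangleq\pi\sqrt{\SIR}/M$ has $\P[H>h]=h/\sinh h$. Expanding
$1/\sinh h=2\sum_{n\geqslant0}e^{-(2n+1)h}$ gives $\E H=\pi^2/4$ and
$\E H^2=7\zeta(3)$. Also,
$\E\log H=\int_0^\infty(1/\sinh h-\one_{h<1}/h)\,\d h=\log2$. Since
$\E\log\SIR<C<\log(1+\E\,\SIR)$,
\[
 2\log\frac{2M}\pi<C<\log\Big(1+\frac{7\zeta(3)}{\pi^2}M^2\Big).
\]

\section{Discussion and Concluding Remarks}
The bounds \eqref{sandwich} express two facts about a count with mean
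$p\gamma$: it is positive with probability at most $p\gamma$, and for
independent nodes it is zero with probability at most $e^{-p\gamma}$. This view
also shows where the bounds end. The concluding section of \cite{Haenggi08}
asserts them for every ALOHA network with Rayleigh fading and conjectures them
for all ALOHA networks. Such extensions fail:
\begin{itemize}
\item The upper bound does not hold for arbitrary node processes. Take Rayleigh
fading and a PPP whose intensity is $1/2$ or $3/2$ with equal probability. Then
$p_s=e^{-p\gamma}\cosh(p\gamma/2)>e^{-p\gamma}$.
\item The lower bound does not hold for fixed nodes without fading. Two
interferers with $\xi=3/2$ give $p_s=1-p^2$ and $\gamma=0$.
\item The condition $\alpha\geqslant2d$ is sharp without fading. By Proposition
\ref{prop:main}(a), $\E e^{-sZ}=\exp(-As^\delta)$ with
$A=p\gamma\,\Gamma(1-\delta)$. The classical series for this stable law
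\cite[Sec.~XVII.6]{Feller71} gives
\[
 1-p_s=\sum_{n\geqslant1}\frac{(-1)^{n+1}A^n}{n!\,\Gamma(1-n\delta)}
 =p\gamma-\frac{A^2}{2\Gamma(1-2\delta)}+O(p^3).
\]
For $1/2<\delta<1$ we have $\Gamma(1-2\delta)<0$, so $p_s<1-p\gamma$ for small
$p$. This remark is the only place where the stable law is used.
\end{itemize}

\end{document}
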